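\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PD}{PD}
\newcommand{\matching}[1]{\mathcal{P}_{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\leqU}{\leq^\bullet}
\newcommand{\leqV}{\leq_\bullet}
\newcommand{\exend}{\unskip\null\hfill\ensuremath{\diamond}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Additive Partial Matchings from a Basis of the Image Module}
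\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A map between persistence modules can be written as a matrix, and the pivots of its column reduction match intervals of the domain with intervals of the codomain.
Gonzalez-Diaz, Soriano-Trigueros and Torras-Casas proved that this partial matching is independent of the bases, is additive, determines the image module, and can be found in cubic time.
We give a short proof of their theorem, including its description of the image as a direct sum of canonical subquotients.
The argument rests on one observation: a column keeps its pivot under the structure maps for as long as it is non-zero.
Hence the reduced columns form a basis of the image that is compatible with a filtration of the domain and a filtration of the codomain at once, and the theorem can be read from this basis.
\end{abstract}

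\section{Introduction}\label{sec:introduction}

A persistence module is a sequence $V_1\to V_2\to\dots\to V_n$ of finite-dimensional vector spaces and linear maps, such as the homology of a filtered complex.
It is classified by a multiset of intervals, its persistence diagram \cite{ZC05, CB15}.
Given a map $f\colon V\to U$ between two such modules, one would like to say which intervals of $V$ correspond to which intervals of $U$.
The induced matching of Bauer and Lesnick \cite{BL15} is one answer, but it depends only on the diagrams of $V$, $U$ and the image module $fV$, and it does not respect direct sums.
\smallskip

Gonzalez-Diaz, Soriano-Trigueros and Torras-Casas \cite{GST, ISSAC} gave another answer.
For intervals $I$ and $J$, they define a number $\matching{f}(I,J)$ by counting pivots in a reduced matrix of $f$.
They also define, without using bases, a subquotient $Z_{IJ}(f)$ of $fV$.
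Our aim is to give a simpler proof of their main result, which consists of the following statements:
\begin{itemize}
    \item $\matching{f}$ is a partial matching, computable in cubic time (Theorem~\ref{the:matching} here; Section~3 of \cite{GST});
    \item $Z_{IJ}(f)$ is a direct sum of $\matching{f}(I,J)$ copies of the interval module on $I\cap J$, and $\matching{f}$ is an additive invariant of $f$ (Theorem~\ref{the:Z} and Corollary~\ref{cor:additive} here; Theorem~4.7 and Corollaries~4.8--4.10 there); and
    \item $fV\cong\bigoplus_{I,J}Z_{IJ}(f)$, and $\matching{f}$ is a strictly finer invariant than $fV$ (Theorem~\ref{the:image} and Example~\ref{exa:finer} here; Theorem~5.1, Corollary~5.2 and Example~5.4 there).
\end{itemize}
The idea can be seen in a small case, which we take from \cite[Example~3.5]{GST}.

\begin{example}
Let $V$ have generators $\alpha_1,\alpha_2$ with intervals $[1,4],[2,3]$, and let $U$ have generators $\beta_1,\beta_2$ with intervals $[2,2],[1,3]$.
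Consider the map with the following matrix $F$ and column reduction $R$:
\[
F=\bordermatrix{ & \alpha_1 & \alpha_2 \cr \beta_1 & 0 & 1 \cr \beta_2 & 1 & 1 },
\qquad
R=\bordermatrix{ & r_1 & r_2 \cr \beta_1 & 0 & 1 \cr \beta_2 & 1 & 0 }.
\]
Passing from index $2$ to index $3$ erases the top row, and the columns of $F$ become equal and non-zero.
No such dependence can arise in $R$.
Rows are erased from the top, so the lowest non-zero entry of a column is the last to go, and these entries lie in different rows.
Thus $r_1$ and $r_2$ generate complementary summands of $fV$, with intervals $[1,4]\cap[1,3]$ and $[2,3]\cap[2,2]$. \exend
\end{example}

The proof in \cite{GST} has two stages, both carried out at a fixed index.
The first relates the pivots to $Z_{IJ}(f)$ through a sequence of isomorphisms of subquotients.
The second decomposes the image by means of Crawley-Boevey's sections \cite[Theorem~6.1 and Lemma~6.2]{CB15}.
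It needs a criterion for strong coverings, its verification for two families of sections, and three lemmas on subspaces.
The resulting splittings involve a choice of complements at each index, and these must then be compatible with the structure maps.
We replace both stages by a single equality of submodules, Proposition~\ref{pro:key}.
Sections and the lemmas on subspaces are not needed, and there is no compatibility to check.
The only result we quote is the interval decomposition of persistence modules, which is already required to define $\matching{f}$.
\smallskip

The ingredients have a history.
Images were computed by matrix reduction in \cite{CEHM09}, and Bauer and Schmahl \cite{BS22} do so using filtration compatible bases.
Torras-Casas \cite{Torras} obtains a basis for the image of a persistence map by column reduction, so that part of Proposition~\ref{pro:key} is not new, although we prove it again.
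Recently, Moy \cite{Moy} used matrices with columns sorted by birth and rows sorted by death to prove the isometry theorem, and gave matrix methods for images, kernels and cokernels.
His orders break ties arbitrarily, whereas the invariance of $\matching{f}$ depends on how ties are broken.
For a single vector space, a basis compatible with two flags is classical; see \cite[Lemma~5.3]{GU25}, where it is traced to Steinberg, and \cite{Umatch} for related matrix factorizations.
The pointwise description of intersections by pivots is also implicit in the proof of \cite[Theorem~4.7]{GST}.
Our contribution is to observe that one persistence basis is compatible with both filtrations of \cite{GST}, and that this yields the whole theorem.
We do not discuss the part of \cite{GST} on edge collapses, which concerns the separate problem of finding the matrix of $f$ for flag complexes.
\smallskip

Section~\ref{sec:background} fixes the notation and Section~\ref{sec:induced} recalls the construction of $\matching{f}$.
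In Section~\ref{sec:properties} we prove the key equality and deduce invariance and additivity.
The image module is treated in Section~\ref{sec:image}.

\section{Background}\label{sec:background}

This section collects the standard notions that we use, mostly in the notation of \cite{GST}.

\subsection{Persistence modules and partial matchings}

Fix a field $k$ and an integer $n\geq1$.
A \emph{persistence module} $V$ is a sequence $V_1\to\dots\to V_n$ of finite-dimensional $k$-vector spaces and linear maps.
We put $V_0=V_{n+1}=0$ and call the composites $\rho_{st}\colon V_s\to V_t$, for $s\leq t$, the \emph{structure maps}.
A \emph{persistence map} $f\colon V\to U$ is a family of linear maps $V_t\to U_t$ commuting with the structure maps.
Images, sums, intersections and quotients are formed index by index.
\smallskip

For an interval of integers $I=[a,b]$ with $1\leq a\leq b\leq n$, the \emph{interval module} $k_I$ has the space $k$ at each index of $I$, identity maps between these spaces, and zero elsewhere.
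We put $k_\emptyset=0$.
Every persistence module satisfies $V\cong\bigoplus_I (k_I)^{m_I^V}$ for unique integers $m_I^V\geq0$ \cite{ZC05, CB15}.
The intervals with $m_I^V>0$ form the set $\II(V)$ and, counted with these multiplicities, the \emph{persistence diagram} $\PD(V)$.
A \emph{partial matching} between $V$ and $U$ assigns an integer $\matching{}(I,J)\geq0$ to each pair of intervals, so that
\[
    \sum_J \matching{}(I,J)\leq m_I^V \ \text{ for all } I,
    \qquad
    \sum_I \matching{}(I,J)\leq m_J^U \ \text{ for all } J.
\]

\subsection{Persistence bases}

For $x\in V_s$, write $x(t)=\rho_{st}x$ if $t\geq s$ and $x(t)=0$ if $t<s$.
Given vectors $x_1,\dots,x_q$, possibly at different indices, $\gen{x_1,\dots,x_q}$ denotes the smallest submodule containing them.
Its space at $t$ is spanned by $x_1(t),\dots,x_q(t)$.
A \emph{persistence basis} of $V$ is a family of non-zero vectors $\alpha_j$ with $V=\bigoplus_j\gen{\alpha_j}$.
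By the interval decomposition, we may fix persistence bases $(\alpha_j)$ of $V$ and $(\beta_i)$ of $U$, with
\[
\begin{aligned}
    \alpha_j&\in V_{a_j}, &\quad \gen{\alpha_j}&\cong k_{I_j}, &\quad I_j&=[a_j,b_j],\\
    \beta_i&\in U_{c_i}, &\quad \gen{\beta_i}&\cong k_{J_i}, &\quad J_i&=[c_i,d_i].
\end{aligned}
\]

Each $u\in U_s$ is uniquely a sum $\sum_i u_i\,\beta_i(s)$ in which $u_i=0$ whenever $s\notin J_i$.
We call the $u_i$ the \emph{coordinates} of $u$.
If $u\neq0$, its \emph{pivot} is the largest $i$ with $u_i\neq0$.
For $t\geq s$,
\begin{equation}\label{eq:erase}
    \text{$u(t)$ is obtained from $u$ by setting to zero the coordinates $u_i$ with $d_i<t$.}
\end{equation}

\section{The induced partial matching}\label{sec:induced}

In this section we recall the definition of $\matching{f}$ from \cite{GST}, regarding the columns of a matrix as vectors of $U$.
Let $\leqV$ be the total order that compares intervals by their left endpoints, and then by their right endpoints.
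Let $\leqU$ compare right endpoints first, and then left endpoints.
Number the bases so that
\[
    I_1\leqV I_2\leqV\cdots
    \qquad\text{and}\qquad
    J_1\leqU J_2\leqU\cdots.
\]
In particular, $a_1\leq a_2\leq\cdots$ and $d_1\leq d_2\leq\cdots$.
The \emph{matrix} $F$ of $f$ has the coordinates of $f\alpha_j\in U_{a_j}$ as its $j$-th column.

\paragraph{Column reduction}
Start with $r_j=f\alpha_j$, and run through the rows $i$ in decreasing order.
If some columns have pivot $i$, let $r_\ell$ be the first of them, and change each of the others by
\begin{equation}\label{eq:step}
    r_j\ \gets\ r_j-\frac{(r_j)_i}{(r_\ell)_i}\; r_\ell(a_j).
\end{equation}
From now on $r_j\in U_{a_j}$ denotes the final vector, and $R$ the matrix with these columns.
\smallskip

This is Algorithm~1 of \cite{GST}.
There, one subtracts a multiple of column $\ell$ from column $j$ and then erases the entries in the rows $z$ with $J_z\cap I_j=\emptyset$.
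The non-zero entries of both columns have $c_z\leq a_j$, so for them this condition means $d_z<a_j$.
By \eqref{eq:erase}, the result is \eqref{eq:step}.

\begin{definition}[\cite{GST}]
    Let $\Pi$ be the set of pairs $(i,j)$ such that $r_j$ is non-zero and has pivot $i$. Then
    \[
        \matching{f}(I,J)\coloneqq\#\{(i,j)\in\Pi \mid I_j=I,\ J_i=J\}.
    \]
\end{definition}

We need only the two usual properties of a column reduction.

\begin{lemma}\label{lem:reduction}
    The reduced columns satisfy:
    \begin{enumerate}[label=(\alph*)]
        \item the non-zero $r_j$ have distinct pivots;
        \item $\gen{r_1,\dots,r_q}=f\gen{\alpha_1,\dots,\alpha_q}$ for every $q$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    In \eqref{eq:step} we have $a_\ell\leq a_j\leq d_i$, so the $i$-th coordinate cancels, and $r_j$ becomes zero or gets a smaller pivot.
    Hence, once row $i$ has been treated, at most one column has pivot $i$.
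    This gives (a).
    Equality (b) holds at the start.
    It is preserved by \eqref{eq:step}, which changes $r_j$ by a vector of $\gen{r_\ell}$ with $\ell<j$.
\end{proof}

\begin{theorem}\label{the:matching}
    The function $\matching{f}$ is a partial matching between $V$ and $U$.
    It is computed from $F$ in $O(M^3)$ operations, where $M=\max(\#\PD(V),\#\PD(U))$.
\end{theorem}
\begin{proof}
    Each column occurs at most once in $\Pi$, and so does each row, by Lemma~\ref{lem:reduction}(a).
    There are $m_I^V$ columns with $I_j=I$ and $m_J^U$ rows with $J_i=J$, which gives both inequalities.
    For each of the at most $M^2$ pairs $(i,j)$, the reduction finds one pivot and applies \eqref{eq:step} at most once, at a cost of $O(M)$.
\end{proof}

\section{Properties of the induced matching}\label{sec:properties}

We first describe the submodules generated by the reduced columns, and then use them to identify $Z_{IJ}(f)$.

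\subsection{A basis compatible with two filtrations}

\begin{proposition}\label{pro:key}
    For $0\leq p\leq\#\PD(U)$ and $0\leq q\leq\#\PD(V)$, the following submodules of $U$ are equal:
    \begin{equation}\label{eq:key}
        f\gen{\alpha_1,\dots,\alpha_q}\cap\gen{\beta_1,\dots,\beta_p}
        \;=\bigoplus_{\substack{(i,j)\in\Pi\\ i\leq p,\ j\leq q}}\gen{r_j}.
    \end{equation}
    Moreover, if $(i,j)\in\Pi$, then $I_j\cap J_i=[a_j,d_i]\neq\emptyset$ and $\gen{r_j}\cong k_{I_j\cap J_i}$.
\end{proposition}
\begin{proof}
    Let $(i,j)\in\Pi$.
    Since $r_j\in U_{a_j}$ has a non-zero $i$-th coordinate, $c_i\leq a_j\leq d_i$.
    Its other non-zero coordinates lie in rows $z<i$, for which $d_z\leq d_i$.
    So, by \eqref{eq:erase},
    \begin{equation}\label{eq:pivot}
        \text{$r_j(t)$ has pivot $i$ for $t\in[a_j,d_i]$, and is zero for all other $t$.}
    \end{equation}
    In particular, $\gen{r_j}\cong k_{[a_j,d_i]}$.
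    \smallskip

    Fix $t$.
    By \eqref{eq:pivot} and Lemma~\ref{lem:reduction}(a), the non-zero vectors $r_j(t)$ have distinct pivots.
    In a non-trivial linear combination of them, the largest pivot involved cannot cancel.
    Therefore they are linearly independent, and a combination lies in the span of $\beta_1(t),\dots,\beta_p(t)$ exactly when all the pivots involved are at most $p$.
    By Lemma~\ref{lem:reduction}(b), the combinations of those with $j\leq q$ form the space of $f\gen{\alpha_1,\dots,\alpha_q}$ at $t$.
    This proves \eqref{eq:key}.
    \smallskip

    It remains to see that $d_i\leq b_j$ for $(i,j)\in\Pi$.
    At $t=b_j+1$ we have $\alpha_j(t)=0$.
    Lemma~\ref{lem:reduction}(b), for $q=j$ and $q=j-1$, then puts $r_j(t)$ in the span of $r_1(t),\dots,r_{j-1}(t)$.
    Independence forces $r_j(t)=0$, so $t>d_i$ by \eqref{eq:pivot}.
\end{proof}

\subsection{Invariance and additivity}

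We now recall the modules $Z_{IJ}(f)$.
For $0\leq a,b\leq n$, put
\[
    (\Ima_a V)_t\coloneqq
    \begin{cases} \im\rho_{at} & \text{if } t\geq a,\\ V_t & \text{if } t<a,\end{cases}
    \qquad
    (\Ker_b V)_t\coloneqq
    \begin{cases} \ker\rho_{t(b+1)} & \text{if } t\leq b,\\ 0 & \text{if } t>b,\end{cases}
\]
and likewise for $U$.
With this notation, Definitions~4.1 and 4.5 of \cite{GST} read as follows.

\begin{definition}\label{def:Z}
    Let
    \[
        \tV_{[a,b]}\coloneqq(\Ima_aV\cap\Ker_bV)+\Ima_{a-1}V,
        \qquad
        \hU_{[c,d]}\coloneqq(\Ima_cU\cap\Ker_dU)+\Ker_{d-1}U,
    \]
    where $b=a-1$ and $c=0$ are allowed.
    For intervals $I=[a,b]$ and $J=[c,d]$, let
    \[
        Z_{IJ}(f)\coloneqq
        \frac{f\tV_{[a,b]}\cap\hU_{[c,d]}}
        {\big(f\tV_{[a,b-1]}\cap\hU_{[c,d]}\big)+\big(f\tV_{[a,b]}\cap\hU_{[c-1,d]}\big)}.
    \]
\end{definition}

\begin{theorem}\label{the:Z}
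    For all intervals $I$ and $J$,
    \[
        Z_{IJ}(f)\;\cong\bigoplus_{\substack{(i,j)\in\Pi\\ I_j=I,\ J_i=J}}\gen{r_j}
        \;\cong\;(k_{I\cap J})^{\matching{f}(I,J)}.
    \]
    In particular, $\matching{f}(I,J)=\dim Z_{IJ}(f)_t$ for every $t\in I\cap J$.
\end{theorem}
\begin{proof}
    Computing on each summand $\gen{\alpha_j}\cong k_{I_j}$, we find $\Ima_aV=\gen{\alpha_j\mid a_j\leq a}$ and $\Ker_bV=\gen{\alpha_j\mid b_j\leq b}$, and likewise for $U$.
    For submodules generated by subsets of one basis, sums and intersections correspond to unions and intersections of the subsets.
    Hence
    \begin{align*}
        \tV_{[a,b]}&=\gen{\alpha_j\mid I_j\leqV I}, & \hU_{[c,d]}&=\gen{\beta_i\mid J_i\leqU J},\\
        \tV_{[a,b-1]}&=\gen{\alpha_j\mid I_j<_\bullet I}, & \hU_{[c-1,d]}&=\gen{\beta_i\mid J_i<^\bullet J}.
    \end{align*}
    Each of these is generated by an initial segment of its basis, so \eqref{eq:key} applies to the three intersections in $Z_{IJ}(f)$.
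    The numerator is the direct sum of the $\gen{r_j}$ over the pairs $(i,j)\in\Pi$ with $I_j\leqV I$ and $J_i\leqU J$.
    The denominator is the sum of those summands for which at least one of the two inequalities is strict.
    This gives the first isomorphism, and the last assertion of Proposition~\ref{pro:key} gives the second.
\end{proof}

In \cite{GST}, this dimension is also expressed as the rank of the submatrix $R^{IJ}$ of $R$ formed by the rows with $J_i=J$ and the columns with $I_j=I$ whose pivot is in one of those rows.
This submatrix has $\matching{f}(I,J)$ columns, with distinct pivots, so indeed $\rank R^{IJ}=\matching{f}(I,J)$.

\begin{corollary}\label{cor:additive}
    The matching $\matching{f}$ depends only on the isomorphism class of $f$, and not on the bases.
    For any persistence maps $f$ and $g$, we have $\matching{f\oplus g}=\matching{f}+\matching{g}$.
\end{corollary}
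\begin{proof}
    If $I\cap J=\emptyset$, then $\matching{f}(I,J)=0$ for all maps and bases, by Proposition~\ref{pro:key}.
    Otherwise $\matching{f}(I,J)=\dim Z_{IJ}(f)_t$ for $t\in I\cap J$.
    Definition~\ref{def:Z} involves no bases, and the images, kernels, sums, intersections and quotients in it are all compatible with isomorphisms and with direct sums of persistence maps.
\end{proof}

\section{Recovering the image module}\label{sec:image}

The decomposition of the image now amounts to grouping the reduced columns by their intervals.

\begin{theorem}\label{the:image}
    Every persistence map $f\colon V\to U$ satisfies
    \[
        fV\cong\bigoplus_{I\in\II(V)}\ \bigoplus_{J\in\II(U)}Z_{IJ}(f).
    \]
    Consequently, $m_L^{fV}=\sum_{I\cap J=L}\matching{f}(I,J)$ for every interval $L$.
\end{theorem}
\begin{proof}
    For the largest $p$ and $q$, equality \eqref{eq:key} says that $fV=\bigoplus_{(i,j)\in\Pi}\gen{r_j}$.
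    Group the summands according to the pair $(I_j,J_i)$ and apply Theorem~\ref{the:Z}.
\end{proof}

So $\matching{f}$ determines $fV$ up to isomorphism.
The converse fails, as a smaller version of \cite[Example~5.4]{GST} shows.

\begin{example}\label{exa:finer}
    Let $V=k_{[1,1]}\oplus k_{[1,2]}$ and $U=k_{[1,1]}$, and let $f,g\colon V\to U$ have the matrices $(1\ \ 0)$ and $(0\ \ 1)$.
    Both maps have image $U$, and both matrices are reduced.
    However, $\matching{f}([1,1],[1,1])=1$ while $\matching{g}([1,1],[1,1])=0$. \exend
\end{example}

\section{Conclusions and future work}

We have derived the invariance and additivity of $\matching{f}$, the structure of $Z_{IJ}(f)$ and the decomposition of $fV$ from equality \eqref{eq:key}.
The proof also separates the roles of the orders.
Sorting the columns by birth makes the operations \eqref{eq:step} possible, and sorting the rows by death preserves the pivots in \eqref{eq:pivot}.
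The rules for breaking ties enter only in Theorem~\ref{the:Z}, where they ensure that the basis-free submodules $\tV_I$ and $\hU_J$ are generated by initial segments.
\smallskip

An extension of $\matching{f}$ to continuous persistence modules is suggested in \cite{GST}.
With infinitely many intervals the reduction need not terminate, and it would be interesting to know when a basis satisfying \eqref{eq:key} still exists.

\begin{thebibliography}{99}

\bibitem{BL15}
U.~Bauer and M.~Lesnick.
Induced matchings and the algebraic stability of persistence barcodes.
\emph{J. Comput. Geom.} 6(2) (2015), 162--191.

\bibitem{BS22}
U.~Bauer and M.~Schmahl.
Efficient computation of image persistence.
arXiv:2201.04170 (2022).

\bibitem{CEHM09}
D.~Cohen-Steiner, H.~Edelsbrunner, J.~Harer and D.~Morozov.
Persistent homology for kernels, images, and cokernels.
\emph{Proceedings of SODA 2009}, 1011--1020.

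\bibitem{CB15}
W.~Crawley-Boevey.
Decomposition of pointwise finite-dimensional persistence modules.
\emph{J. Algebra Appl.} 14(5) (2015), 1550066.

\bibitem{GU25}
W.~L. Gan and N.~Upegui Keagy.
On interval decomposition of persistence modules.
arXiv:2507.01303 (2025).

\bibitem{ISSAC}
R.~Gonzalez-Diaz, M.~Soriano-Trigueros and \'A.~Torras-Casas.
Additive partial matchings for persistent homology.
\emph{Proceedings of ISSAC 2025}, 188--196.

\bibitem{GST}
R.~Gonzalez-Diaz, M.~Soriano-Trigueros and \'A.~Torras-Casas.
Additive partial matchings induced by persistence maps.
\emph{J. Symbolic Comput.} 138 (2026), 102598.
Statement numbers refer to arXiv:2006.11100.

\bibitem{Umatch}
H.~Hang, C.~Giusti, L.~Ziegelmeier and G.~Henselman-Petrusek.
U-match factorization: sparse homological algebra, lazy cycle representatives, and dualities in persistent (co)homology.
arXiv:2108.08831 (2021).

\bibitem{Moy}
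M.~Moy.
Matrix algebra for persistence modules yields a proof of the isometry theorem.
arXiv:2608.18517 (2026).

\bibitem{Torras}
\'A.~Torras-Casas.
Distributing persistent homology via spectral sequences.
\emph{Discrete Comput. Geom.} 70 (2023), 580--619. arXiv:1907.05228.

\bibitem{ZC05}
A.~Zomorodian and G.~Carlsson.
Computing persistent homology.
\emph{Discrete Comput. Geom.} 33 (2005), 249--274.

\end{thebibliography}

\end{document}
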